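\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal X^s}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bs}{\mathbf s}
\newcommand{\bh}{\mathbf h}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mob}{\mathfrak m}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\tmix}{t^{\mathrm{mix}}_\beta}
\newcommand{\tss}{\tau^{\bs}_{\bs'}}
\newcommand{\tsx}{\tau^{\bs}_{\cS\setminus\{\bs\}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp tunneling and mixing times of the multicomponent\\
Widom--Rowlinson model on finite graphs and large square lattices}
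\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Metropolis dynamics of the Widom--Rowlinson model with $M$ particle types at low temperature. Zocca found the exponential order of its tunneling and mixing times on a fixed square lattice. We show that on every finite connected graph the exponent is the pathwidth plus one, and we determine these times up to a factor $1+o(1)$. On large $K\times L$ lattices, $K\le L$, we compute the prefactor for open and periodic boundary conditions. The formula holds uniformly for inverse temperatures $\beta\ge A\log L$, a range that is optimal up to the constant $A$. On the $K\times K$ torus the tunneling rate is a sum of two terms, and the paths of minimal energy cease to dominate when $K$ exceeds about $\beta/\log 9$.
\end{abstract}

\section{Introduction}

Widom and Rowlinson~\cite{WR} proposed their model as a description of the liquid--vapor transition. Its lattice version goes back to Lebowitz and Gallavotti~\cite{LG}, and the extension to $M$ species to Runnels and Lebowitz~\cite{RL}. Each site of a graph holds at most one particle, and particles of different types may not be adjacent. At low temperature, that is, at high fugacity, the Gibbs measure concentrates on the $M$ configurations in which one type fills the graph. To pass from one of them to another, a single-site dynamics must move a layer of empty sites across the whole graph.

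Zocca~\cite{Z} analyzed these transitions on a fixed $K\times L$ square lattice, $K\le L$. He showed that the tunneling times are asymptotically exponential, and that the tunneling and mixing times are $e^{\beta(\Gamma+o(1))}$ as $\beta\to\infty$. Here $\Gamma=K+1$ for open boundary conditions. For periodic ones, apart from a few small cases, $\Gamma=2K+1$ if $K<L$ and $\Gamma=2K$ if $K=L$. To our knowledge this is still the best result for the problem.

We strengthen it in three ways. First, we treat every connected graph, and identify $\Gamma$ as the pathwidth plus one. Second, we replace logarithmic asymptotics by sharp ones, and evaluate the prefactor on large square lattices. Third, we let the lattice grow exponentially in $\beta$. The critical configurations on a lattice consist of rough interfaces, so the prefactor contains their entropy and their mobility. The $K\times K$ torus is an exception: its optimal paths cross a narrow bottleneck, in which two kinks perform a planar random walk.

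Sharp asymptotics of this kind were obtained by Kim and Seo~\cite{KS} for Ising and Potts models without external field, also in growing volumes, and by Kim~\cite{Kim} for the Blume--Capel model. Like them, we bound a capacity by a test function and a flow. Den Hollander, Nardi and Taati~\cite{HNT} studied the two-type Widom--Rowlinson model with unequal fugacities, where the transition is triggered by a critical droplet. Pathwidth has been used to bound hard-core mixing times in~\cite{DGM,Mar}.

Our formula for $\Gamma$ is a dynamical counterpart of the relation between node searching and pathwidth~\cite{KP,Kin}, and its lower bound is the monotonicity argument of Bienstock and Seymour~\cite{BS}. The expression of an interface mobility as a transport coefficient goes back to Spohn~\cite{Sp}; the coefficient that appears here is that of the generalized exclusion process of Kipnis, Landim and Olla~\cite{KLO}. Bridges and quasi-crosses come from~\cite{Z}, and our sweeps generalize the reduction algorithm of that paper. Small separators of the square torus, related to those of Section~\ref{sec5}, are studied in~\cite{GMOO}.

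\section{Model description and main results}

Let $G=(V,E)$ be a connected graph with $N$ sites, and fix $M\ge2$. A \emph{WR configuration} is a map $\sigma:V\to\{0,1,\dots,M\}$ such that adjacent sites never carry different nonzero values. We call the nonzero values \emph{colors} and the sites with value $0$ \emph{vacancies}. Let $\cX$ be the set of WR configurations, let $H(\sigma)$ be minus the number of particles, and let $\mu_\beta\propto e^{-\beta H}$ be the Gibbs measure. Two configurations are \emph{neighbors} if one arises from the other by removing a particle. As in~\cite{Z}, the Metropolis chain $(X_t)$ moves to a neighbor with probability
\[
P_\beta(\sigma,\sigma')=\frac1{MN}\,e^{-\beta[H(\sigma')-H(\sigma)]^+},
\]
and otherwise stays put. It is reversible with respect to $\mu_\beta$. The set of stable configurations is $\cS=\{\bs^{(1)},\dots,\bs^{(M)}\}$, where $\bs^{(m)}\equiv m$.

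Write $\tau^\sigma_B$ for the hitting time of $B$ from $\sigma$. For distinct $\bs,\bs'\in\cS$ put $T_\beta=\E\tss$. Let
\[
d(t)=\max_\sigma\|P_\beta^t(\sigma,\cdot)-\mu_\beta\|_{\mathrm{TV}},\qquad \tmix(\varepsilon)=\min\{t:d(t)\le\varepsilon\},
\]
and let $\rho_\beta$ be the absolute spectral gap. For $B\subseteq V$, let $\partial B$ be the set of sites outside $B$ with a neighbor in $B$. By~\cite{Kin}, the \emph{pathwidth} of $G$ is
\begin{equation}\label{eq:pw}
\pw(G)=\min\ \max_{i}\,|\partial\{v_1,\dots,v_i\}|,
\end{equation}
where the minimum is over all orderings $v_1,\dots,v_N$ of $V$.

\begin{thm}[Low-temperature behavior on finite graphs]\label{thm:graph}
Let $G$ be a finite connected graph and put $\Gamma=\pw(G)+1$. There is a rational number $\kappa=\kappa(G,M)>0$, given by~\eqref{eq:kappa}, such that as $\beta\to\infty$:
\begin{itemize}
\item[\textup{(i)}] $\displaystyle T_\beta=(M-1)\,\E\tsx=\frac{MN}{\kappa}\,e^{\beta\Gamma}\big(1+O(e^{-\beta})\big)$;
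\item[\textup{(ii)}] $\tss/\E\tss$ and $\tsx/\E\tsx$ converge in distribution to $\mathrm{Exp}(1)$;
\item[\textup{(iii)}] $\displaystyle \rho_\beta\sim \frac M{T_\beta}$, and $\displaystyle \tmix(\varepsilon)\sim\frac{T_\beta}M\log\frac{M-1}{M\varepsilon}$ for $0<\varepsilon<1-1/M$;
\item[\textup{(iv)}] $\tmix(\varepsilon)=O(e^{\beta(\Gamma-1)})$ for $1-1/M<\varepsilon<1$.
\end{itemize}
\end{thm}

Part (iv) shows that the mixing statement of~\cite{Z}, which is formulated for all $\varepsilon\in(0,1)$, needs a restriction on $\varepsilon$. The pathwidths of two-dimensional grids and tori~\cite{EW} give back the exponents of~\cite{Z}. Other known pathwidths give new ones. For instance, by~\cite{OS}, the open box with sides $K_1\le K_2\le K_3$ has
\[
\Gamma=K_1K_2+1-\Big\lfloor\tfrac14\big([K_1+K_2-K_3-1]^+\big)^2\Big\rfloor .
\]

Our second result involves one constant. Let $\bE$ denote expectation under the uniform product measure on sequences $\eta\in\{-1,0,1\}^\Z$, and let $\theta_x$ be the shift. On the event $R_i=\{\eta_{i-1}\le0\le\eta_i\}$, let $\eta^i$ arise from $\eta$ by adding $1$ to $\eta_{i-1}$ and subtracting $1$ from $\eta_i$. If $\eta_i=h_{i+1}-h_i$, this move raises the height $h_i$ by one. Put $\nabla_if(\eta)=\one_{R_i}(\eta)\,(f(\eta^i)-f(\eta))$, and define the \emph{mobility}
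\begin{equation}\label{eq:mob}
\mob=\inf_{f\text{ local}}\ \bE\Big[\Big(\one_{R_0}+\sum_{x\in\Z}\nabla_0\theta_xf\Big)^2\Big].
\end{equation}
Up to normalization, this is the diffusion coefficient at half filling of the exclusion process with at most two particles per site~\cite{KLO}. We have no closed form for it, but Lemma~\ref{lem:mob} shows that $2/5\le\mob\le4/9$.

\begin{thm}[Low-temperature behavior on large square lattices]\label{thm:lattice}
There is a constant $A=A(M)$ with the following property. Let $G$ be the $K\times L$ square lattice, and let $K\to\infty$ with $L\ge K$ and $\beta\ge A\log L$ otherwise arbitrary. Put $\nu=2$ if $K=L$ and $\nu=1$ if $K<L$. Then
\[
T_\beta=(M-1)\,\E\tsx\sim\frac{MKL}{\cR},
\]
where
\begin{equation}\label{eq:rate}
\cR=\begin{cases}
\displaystyle \frac{\nu\,\mob}{3}\,\frac{3^{K}}{KL}\,e^{-\beta(K+1)} & \text{for open boundary conditions},\\[3mm]
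\displaystyle \frac{3\mob}{4\pi}\,\frac{9^K}{K^2}\,e^{-\beta(2K+1)} & \text{for periodic ones with }K<L,\\[3mm]
\displaystyle \frac8\pi\,K^2\log K\;e^{-2\beta K}+\frac{3\mob}{2\pi}\,\frac{9^K}{K^2}\,e^{-\beta(2K+1)} & \text{for periodic ones with }K=L.
\end{cases}
\end{equation}
Statements \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:graph} also hold in this limit.
\end{thm}

Letting $\beta\to\infty$ first, we see that in the three cases $\kappa$ is asymptotic to
\[
\frac{\nu\,\mob\,3^{K-1}}{KL},\qquad \frac{3\mob\,9^K}{4\pi K^2},\qquad \frac8\pi K^2\log K .
\]
On the $K\times K$ torus the second term of~\eqref{eq:rate} dominates as soon as $9^K\gg e^\beta K^4\log K$. The tunneling time is then governed by paths that exceed the minimal energy barrier.

We have not optimized $A$, but the formula is false for $0<A<1$. Indeed, Proposition~\ref{prop:times} gives $T_\beta\ge1/\mu_\beta(\cS)\ge(1+e^{-\beta})^{KL}/M$. For $e^\beta=L^A$ the logarithm of this bound has order $KL^{1-A}$, whereas~\eqref{eq:rate} would give $\log T_\beta=O(K\log L)$.

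\section{Analysis of the energy landscape}

In this section we prove Theorem~\ref{thm:graph} and reduce Theorem~\ref{thm:lattice} to an estimate of an effective conductance. We use standard facts on reversible chains and electrical networks, see~\cite{LP}.

Put $\lambda=e^\beta$. The \emph{level} $|\sigma|=H(\sigma)+N$ is the number of vacancies of $\sigma$. A neighbor is \emph{upper} or \emph{lower} according to its level. The level $|e|$ of an edge $e$ between neighbors is the level of its upper endpoint. Let $\Phi(\sigma,B)$ be the least $j$ such that some path from $\sigma$ to $B$ stays at levels at most $j$.

\begin{thm}[Energy barriers on finite graphs]\label{thm:barrier}
Let $G$ be connected and $\Gamma=\pw(G)+1$. Then
\begin{itemize}
\item[\textup{(i)}] $\Phi(\bs,\bs')=\Gamma$ for distinct $\bs,\bs'\in\cS$;
\item[\textup{(ii)}] $\Phi(\sigma,\cS)\le|\sigma|+\Gamma-1$ for every $\sigma\notin\cS$.
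\end{itemize}
\end{thm}

\begin{proof}
Fix an ordering of $V$ and put $V_i=\{v_1,\dots,v_i\}$ and $\bar V_i=V_i\cup\partial V_i$. Given $\sigma$ and a color $m$, let $S$ be the set of vacancies of $\sigma$ and $B$ its set of sites of color $m$. Let $\sigma_i$ equal $m$ on $V_i$, $0$ on $\partial V_i\setminus B$, and $\sigma$ elsewhere. Then $\sigma_i\in\cX$ and
\begin{equation}\label{eq:sweep}
|\sigma_i|-|\sigma|=|\partial V_i\setminus B|-|\bar V_i\cap S|.
\end{equation}
To go from $\sigma_{i-1}$ to $\sigma_i$, remove the particles of other colors from $\bar V_i$, and then fill $v_i$ if it is vacant. The level during this $i$-th stage is at most $|\sigma_i|+1$. We call the resulting path from $\sigma$ to $\bs^{(m)}$ a \emph{sweep}. It has at most $2N$ steps.

Take an ordering that is optimal in~\eqref{eq:pw}. The sweep from $\bs$ to $\bs'$ shows that $\Phi(\bs,\bs')\le\Gamma$. For (ii), choose $m$ so that $v_1\in B\cup S$. For $i\ge1$ the right side of~\eqref{eq:sweep} is at most $\pw(G)-1$, unless $\bar V_i\cap S$ and $\partial V_i\cap B$ are both empty. In that case $B\cap V_i$ contains $v_1$, and its neighbors lie in $(B\cup S)\cap\bar V_i=B\cap V_i$. Since $G$ is connected, $B=V$, which contradicts $\sigma\notin\cS$. This proves (ii).

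For the lower bound in (i) we follow~\cite{BS}. Take a path from $\bs$ to $\bs'=\bs^{(m)}$ at levels at most $j$, and record the set of sites of color $m$ after each addition of such a particle. This gives sets $\emptyset=B_0,B_1,\dots,B_r=V$ with
\[
|B_i\setminus B_{i-1}|\le1,\qquad|\partial B_i|\le j-1.
\]
Among all such sequences of length $r$, minimize $\sum_i|\partial B_i|$ and then $\sum_i|B_i|$. Suppose $B_{i-1}\not\subseteq B_i$. The function $|\partial B|=|B\cup\partial B|-|B|$ is submodular, so either $|\partial(B_{i-1}\cup B_i)|<|\partial B_i|$ or $|\partial(B_{i-1}\cap B_i)|\le|\partial B_{i-1}|$. Replace $B_i$ by the union in the first case, and $B_{i-1}$ by the intersection in the second. The constraints are preserved, contradicting minimality. Hence the sequence is increasing. It defines an ordering of $V$, and $\pw(G)\le j-1$.
\end{proof}

Put $\chi_m=\one_{\{m=1\}}$. A \emph{potential} is a function $u:\cX\to[0,1]$ with $u(\bs^{(m)})=\chi_m$ for every $m$. With $\nabla_eu$ the increment of $u$ along $e$, define
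\[
\cD(u)=\sum_e\lambda^{-|e|}(\nabla_eu)^2,\qquad \cC_\beta=\frac1{M-1}\min_{u\text{ potential}}\cD(u).
\]
The following estimate is proved in Sections~\ref{sec4}--\ref{sec6}.

\begin{thm}[Conductance on square lattices]\label{thm:cond}
In the limit of Theorem~\ref{thm:lattice}, $\cC_\beta\sim\cR$.
\end{thm}

To pass from conductances to times we watch the chain only on $\cS$, as in the trace approach of~\cite{BL}.

\begin{prop}[From conductance to tunneling and mixing times]\label{prop:times}
Let $p=\cC_\beta/(MN)$ and $t_*=\max_\sigma\E\tau^\sigma_{\cS}$. Then $p\le1/\lambda$ and
\[
T_\beta=(M-1)\,\E\tsx=\frac1{p\,\mu_\beta(\cS)} .
\]
Along any sequence of graphs and temperatures with $\lambda\to\infty$, $\mu_\beta(\cS)\to1$ and $t_*=o(T_\beta)$, statements \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:graph} hold. Moreover, eventually $\tmix(\varepsilon)\le\lceil3t_*\rceil$ if $\varepsilon>1-1/M$.
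\end{prop}

\begin{proof}
Start at $\bs$. Let $0=\vartheta_0<\vartheta_1<\cdots$ be the times at which the chain is in $\cS$, and put $Y_n=X_{\vartheta_n}$. By Dirichlet's principle and the symmetry between colors, $Y$ jumps to each other stable configuration with probability $p$. Leaving $\bs$ requires a removal, so $p\le1/\lambda$. By symmetry and Kac's formula, each increment of $\vartheta$ has conditional mean $1/\mu_\beta(\cS)$ given the past. Wald's identity now gives the two means.

Each tunneling time is the corresponding geometric hitting time of $Y$ plus a nonnegative variable of mean $o(T_\beta)$. This proves (ii).

Fix $x>0$ and let $t\sim xT_\beta$. Since $\E(\vartheta_t-t)=o(T_\beta)$, the last visit to $\cS$ up to time $t$ has index $t-o(T_\beta)$ in probability. The chain $Y$ is unlikely to jump in a given window of $o(T_\beta)$ steps. Also, by stationarity,
\begin{equation}\label{eq:stay}
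P_\beta^n(\bs,\cX\setminus\cS)\le\mu_\beta(\cX\setminus\cS)/\mu_\beta(\bs)\to0\quad\text{uniformly in }n.
\end{equation}
So $X_t=Y_t$ with probability tending to one, and in total variation
\[
P_\beta^t(\bs,\cdot)=e^{-Mx}\delta_{\bs}+(1-e^{-Mx})\mu_\beta+o(1).
\]
As $t_*=o(T_\beta)$, the law of $X_t$ from any starting point is within $o(1)$ of a mixture of these laws. Hence $d(t)\to(1-1/M)e^{-Mx}$, which gives the mixing time. The spectral gap follows from the standard bounds $P_\beta^t(\bs,\bs)-\mu_\beta(\bs)\le(1-\rho_\beta)^t\le2d(t)$ on letting $x\to\infty$.

Finally, by Markov's inequality and~\eqref{eq:stay}, at time $\lceil3t_*\rceil$ the chain lies in $\cS$ with probability at least $2/3-o(1)$. Its law therefore has overlap at least $\mu_\beta(\bs)=1/M-o(1)$ with $\mu_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Define
\begin{equation}\label{eq:kappa}
\kappa=\frac1{M-1}\min\Big\{\sum_{|e|=\Gamma}(\nabla_eu)^2:\ u\text{ is a potential with }\nabla_eu=0\text{ whenever }|e|<\Gamma\Big\}.
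\end{equation}
By Theorem~\ref{thm:barrier}(i), such potentials exist and $\kappa>0$. The minimum is an effective conductance of a finite graph, so it is rational. Using a minimizer as a test function gives $\limsup\lambda^\Gamma\cC_\beta\le\kappa$. It follows that every limit point of the minimizers of $\cD$ satisfies the constraint in~\eqref{eq:kappa}, and so $\lambda^\Gamma\cC_\beta\to\kappa$. Since $\cC_\beta$ is a rational function of $\lambda$, the error is $O(1/\lambda)$. Also $\mu_\beta(\cS)=1-O(1/\lambda)$, and (i) follows.

From any starting point, the expected number of visits to $\sigma\notin\cS$ before hitting $\cS$ is at most $MN\lambda^{-|\sigma|}$ times the effective resistance between $\sigma$ and $\cS$. By Theorem~\ref{thm:barrier}(ii), this resistance is $O(\lambda^{|\sigma|+\Gamma-1})$. Thus $t_*=O(\lambda^{\Gamma-1})$, and Proposition~\ref{prop:times} gives (ii)--(iv).
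\end{proof}

From now on we work in the limit of Theorem~\ref{thm:lattice}, with $A$ sufficiently large. The lattice has $K$ rows and $L$ columns. We put
\[
k=1\ \text{ for open boundary conditions},\qquad k=2\ \text{ for periodic ones},
\]
so that a row or column containing two colors has at least $k$ vacancies. The constants $C,c>0$ depend only on $M$ and may change from line to line.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Theorem~\ref{thm:cond} and Proposition~\ref{prop:times}, it suffices to show that $\mu_\beta(\cS)\to1$ and $t_*=o(T_\beta)$. Deleting $v$ sites from a connected subset of the lattice leaves at most $1+3v$ components. So such a subset carries at most $M(M^3N)^v$ configurations with $v$ vacancies. This gives $\mu_\beta(\cS)\to1$.

Order the sites column by column. For each $\sigma$ choose a color $m$ such that at least $K/M$ sites of the first column are vacant or have color $m$, and consider the corresponding sweep. In each row, $\partial V_i$ has at most $k$ sites, and $\bar V_i$ is empty or an interval containing the first site. So each row contributes at most $k$ to~\eqref{eq:sweep}. If its first site is vacant or has color $m$, it contributes at most $k-1$, since the interval then contains a vacancy or has color $m$ throughout. Hence, if $\xi$ occurs in stage $i$ and $\sigma$ has $v$ vacancies in $\bar V_i$,
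\[
|\xi|-|\sigma|\le kK+1-\max\{v,K/M\}\le\gamma-v/2,\qquad\text{where }\gamma=kK+1-\frac K{2M}.
\]
Outside $\bar V_i$ the configurations $\xi$ and $\sigma$ agree. For given $\xi$ and $i$, the sum of $\lambda^{|\xi|-|\sigma|}$ over all such $\sigma$ is thus at most $\lambda^\gamma\sum_vM(M^3N)^v\lambda^{-v/2}\le2M\lambda^\gamma$. By Cauchy--Schwarz along the sweeps, every $f$ that vanishes on $\cS$ satisfies
\[
\sum_\sigma\lambda^{-|\sigma|}f(\sigma)^2\le4MN^2\lambda^\gamma\,\cD(f).
\]
So the smallest eigenvalue $\delta$ of $\mathrm{Id}-P_\beta$ restricted to $\cX\setminus\cS$ is at least $cN^{-3}\lambda^{-\gamma}$. The chain run at rate one in continuous time has the same mean hitting times. From $\sigma$ it avoids $\cS$ until time $t$ with probability at most $\mu_\beta(\sigma)^{-1/2}e^{-\delta t}$. Therefore $t_*\le C\beta N^4\lambda^\gamma$. This is $o(T_\beta)$, because $T_\beta\ge c\,9^{-K}\lambda^{kK}$.
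\end{proof}

\section{Geometry of WR configurations on square lattices}\label{sec4}

We describe first the configurations of level below $kK$, then those in which no color prevails, and finally those made of interfaces. By the \emph{square torus} we mean the periodic lattice with $K=L$.

A \emph{line} is a row or a column, and a \emph{bridge} is a line without vacancies. A line is \emph{thin} if it has fewer than $k$ vacancies. Its particles then have a single color. Let $Q(\sigma)$ be the set of colors that have both a thin row and a thin column. Adding a particle can only enlarge $Q$.

\begin{lem}[Configurations of low level]\label{lem:low}\leavevmode
\begin{itemize}
\item[\textup{(i)}] If $|\sigma|<kK$ and $|Q(\sigma)|\ne1$, then the lattice is the square torus. If moreover $Q(\sigma)=\emptyset$, then there is exactly one thin row and one thin column, they cross at a vacancy, and all other lines have exactly two vacancies.
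\item[\textup{(ii)}] If $\sigma$ and $\sigma'$ have a common upper neighbor, and $Q(\sigma)=\{a\}$ and $Q(\sigma')=\{b\}$ with $a\ne b$, then they have a common lower neighbor.
\end{itemize}
\end{lem}

\begin{proof}
(i) By counting, there is a thin row and a thin column. Thin lines of different colors can cross only at a vacancy. For $k=1$ this gives $|Q|=1$. Let $k=2$. If $Q=\emptyset$, every thin row crosses every thin column at a vacancy, so there is just one of each. Summing over columns gives $|\sigma|\ge2L-1$. Hence $K=L$, and the other lines have exactly two vacancies. If $|Q|\ge2$, take two thin rows of different colors. At most two columns pass through their vacancies, and all other columns contain both colors. So $|\sigma|\ge2L-2$, and again $K=L$.

(ii) Let $\sigma$ and $\sigma'$ arise from $\xi$ by filling the sites $v$ and $v'$. Since $Q(\xi)=\emptyset$, the site $v$ receives color $a$ and lies on a thin line $\ell$ of $\sigma$. Likewise $v'$ receives color $b$ and lies on a thin line $\ell'$ of $\sigma'$. In $\xi$ the line $\ell'$ has at most $k$ vacancies, so each of them has a neighbor of color $b$. Thus $v\notin\ell'$, and similarly $v'\notin\ell$. If $v$ and $v'$ were adjacent, $\ell$ and $\ell'$ would be adjacent parallel lines of different colors with at most two vacancies each. This is impossible for $K\ge5$. So $v$ and $v'$ are distinct and not adjacent, and both can be filled.
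\end{proof}

At higher levels thin lines need not exist, so we use a weaker notion. A color is \emph{wide} if it is missing from at most $k$ columns, and \emph{tall} if it is missing from at most $k$ rows. A configuration is \emph{regular of type $m$} if $m$ is the only wide color and the only tall color. Neighboring regular configurations have the same type. A configuration is \emph{narrow} if its vacancies lie in at most $L^{2/3}$ columns, or if $L\le K+8$ and they lie in at most $L^{2/3}$ rows.

\begin{lem}[Counting irregular configurations]\label{lem:count}
For $j\ge1$ there are at most $3^{kK}L^{Cj}$ irregular configurations of level at most $kK+j$. For $j=4$, all but $3^{kK}e^{-cL^{1/3}}$ of them are narrow.
\end{lem}

\begin{proof}
Possibly after exchanging rows and columns, an irregular configuration falls under one of three cases:
\begin{center}
(a) no color is wide;\qquad (b) some color is tall but not wide;\qquad (c) two colors are tall.
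\end{center}
Suppose first that no exchange is needed. Discard the rows, at most four, that miss a color named in (b) or (c). A remaining row with at most $k$ vacancies is not monochromatic: this is clear in (c), and in (a) and (b) its color would be wide. So it has exactly $k$ vacancies and two colors. Call such a row \emph{simple}.

We claim that adjacent simple rows have the same two colors. For $k=1$, compare their end sites. Let $k=2$. The claim is clear in case (c). Otherwise take a column in which both rows are occupied, necessarily by the same color $m$. If $m$ is wide, we are in case (b), and the second color of both rows is the named one. If $m$ is not wide, cut both rows at that column. In each row the sites not of color $m$ form an interval, whose ends are the vacancies and whose interior carries the second color. Three columns miss $m$, and they meet both intervals. The middle one meets both interiors, so the second colors agree.

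Consequently each vacancy moves by at most one site from a simple row to an adjacent simple row, which leaves at most $3^k$ choices. There are $O(j)$ rows that are not simple, and they contain $O(j)$ vacancies in total. The positions and contents of these rows, and of the first row in each run of simple rows, can be chosen in $L^{Cj}$ ways. The rest is encoded by a sequence in $\{-1,0,1\}^{kK}$. This proves the first bound.

For $j=4$ the number of runs is bounded. If the configuration is not narrow, some block of consecutive terms of the sequence has a sum of absolute value at least $cL^{2/3}$. By Hoeffding's inequality, the fraction of such sequences is at most $CK^2e^{-cL^{4/3}/K}$. This gives the second bound.

If rows and columns have to be exchanged, then $k(L-4)\le kK+j$, so $L\le K+j+4$. The same argument applies, and $3^{kL}\le3^{kK}9^{j+4}$.
\end{proof}

An \emph{interface} is a vector $h\in\Z^K$ with $|h_{i+1}-h_i|\le1$ for all $i$, the indices being cyclic if $k=2$. The interfaces form a graph $\cH$, in which an edge changes one coordinate by one. For distinct colors $a,b$ we define a graph $\Omega$, \emph{widths} $w_i$, and a map $\Psi=\Psi_{a,b}:\Omega\to\cX$.
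\begin{itemize}
\item For $k=1$, let $\Omega=\cH$ and $w_i=h_i$. The site $(x,i)$, $1\le x\le L$, gets color $b$ if $x<h_i$ and color $a$ if $x>h_i$. It is vacant if $x=h_i$.
\item For $k=2$, let $\Omega$ be the Cartesian product of two copies of $\cH$, with $(h,h')$ identified with $(h+L,h'+L)$, and let $w_i=h'_i-h_i$. Row $i$ has color $a$ throughout if $w_i<0$, and color $b$ throughout if $w_i>L$. Otherwise, modulo $L$, it is vacant at $h_i$ and $h_i'$, has color $b$ on $(h_i,h'_i)$, and has color $a$ on $(h'_i,h_i+L)$.
\end{itemize}
These are WR configurations because the steps of an interface are at most one. A \emph{family} is one of the maps $\Psi_{a,b}$, with $a<b$ if $k=2$, or, when $K=L$, the transpose of such a map.

An edge of $\Omega$ increases one width $w_i$ from $w$ to $w+1$. It is mapped to a path of length at most two in $\cX$: a removal followed by an addition in row $i$, either of which may be absent. The path is trivial unless $-1\le w\le L$, in which case we call the edge \emph{active}. A \emph{band} is a configuration of level $kK$ with two parallel bridges of different colors.

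\begin{lem}[Bands and interfaces]\label{lem:band}\leavevmode
\begin{itemize}
\item[\textup{(i)}] A band has no lower neighbor. It equals $\Psi(\bh)$ for exactly one family $\Psi$ and one $\bh\in\Omega$.
\item[\textup{(ii)}] A configuration of level $kK+1$ with two parallel bridges of different colors has at most two lower neighbors. They are bands, and if there are two, they are the images of the endpoints of an edge of $\Omega$.
\item[\textup{(iii)}] An edge of $\cX$ of level $kK+1-j$ lies on the images of at most $C9^j$ edges of $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Two horizontal bridges of different colors force $kL$ vacancies, so in (i) and (ii) we may assume that the bridges are vertical. Each row contains $k$ segments joining them, and each segment contains a vacancy. In a band there are no other vacancies, and this gives (i).

For (ii), remove a particle outside the two bridges from a band. The new vacancy can only be refilled with its old color. An old vacancy has horizontal neighbors of both colors in the band. It can be filled only if one of them was removed, and then only with the color of the other. This moves the vacancy by one site.

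For (iii), fix the family. The edge of $\cX$ determines the row $i$, and leaves $O(1)$ choices for the move and for the coordinates of $\bh$ in that row. Proceed from row to row. There are at most nine choices for each new row, and only one if it has $k$ vacancies. At most $j$ of these rows have fewer.
\end{proof}

Write $\cD_0(u)$ and $\cD_1(u)$ for the contributions to $\cD(u)$ of the edges of level at most $kK$ and of level exactly $kK+1$. Correspondingly write $\cR=\cR_0+\cR_1$, where $\cR_0=\frac8\pi K^2\log K\,\lambda^{-2K}$ on the square torus and $\cR_0=0$ otherwise.

If the lattice is not the square torus, define $u_0(\sigma)=\chi_a$ when $|\sigma|<kK$ and $Q(\sigma)=\{a\}$. At a configuration of level $kK$ that has lower neighbors, let $u_0$ be its average over them. By Lemma~\ref{lem:low} these neighbors all have the same $Q$, so
\begin{equation}\label{eq:zero}
\cD_0(u_0)=0 .
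\end{equation}

\section{Proofs for the bottleneck of the square torus}\label{sec5}

This section computes the term $\cR_0$. We first list the configurations of level below $2K$ with $|Q|\ne1$, and then prove matching lower and upper bounds for $\cD_0$. Throughout, the lattice is the square torus and $n=\lfloor(K-1)/2\rfloor$.

Choose two colors $a,b$ and a site $p$, which we take as the origin. Consider the configuration that is vacant where $|x_1|=|x_2|$, has color $a$ where $|x_1|<|x_2|$, and has color $b$ where $|x_1|>|x_2|$, for $|x_1|,|x_2|\le K/2$. For odd $K$ we call it a \emph{saltire}; its level is $2K-1$. For even $K$ we call it a \emph{diamond}; its level is $2K-2$. A \emph{well} consists of a diamond and its upper neighbors.

Now let $a<b$, and choose also $q=(x,y)$ with $x,y\in\{\lfloor K/2\rfloor,\lceil K/2\rceil\}$. Join $p$ to the four lifts
\[
(x,y),\quad(x-K,y),\quad(x,y-K),\quad(x-K,y-K)
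\]
of $q$ by monotone paths, called \emph{arms}. All steps of the four arms are diagonal, except for one horizontal and one vertical step, called \emph{kinks}. For odd $K$ the kinks lie on two opposite arms, determined by $q$. For even $K$ they lie on the same arm, which we choose. We call this collection of choices a \emph{chart}. For either parity there are $4K^2$ charts for each pair of colors.

An arm with a kink has $n$ diagonal steps. Let $s$ and $t$ be the numbers of diagonal steps that precede the horizontal and the vertical kink. For $(s,t)\in\{0,\dots,n\}^2$, not a corner, let $\zeta(s,t)$ be the configuration that is vacant on the arms, has color $a$ on the side of each arm facing column $0$, and has color $b$ on the side facing row $0$. For even $K$ and $s=t$ we instead let $\zeta(s,s)$ be the diamond. The configurations $\zeta(s,t)$ with $0<s,t<n$, other than diamonds, are \emph{inner states}.

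In $\zeta(0,t)$, column $0$ and row $y$ are thin and have color $a$. A thin row of another color would have to pass through $p$, but row $0$ has two vacancies. Hence $Q=\{a\}$. Every vacancy of $\zeta(0,t)$ touches both colors, so it is not in a well. By symmetry, the states on the sides $s=0$ and $t=n$ have $Q=\{a\}$, those on the sides $t=0$ and $s=n$ have $Q=\{b\}$, and none is in a well. We call them \emph{side states}.

\begin{lem}[The bottleneck]\label{lem:class}
Let $|\sigma|<2K$. If $Q(\sigma)=\emptyset$, then $\sigma$ is a saltire. If $|Q(\sigma)|\ge2$, then $\sigma$ lies in a well or is an inner state of exactly one chart.
\end{lem}

\begin{proof}
Suppose $Q=\emptyset$, and use Lemma~\ref{lem:low}(i). Let column $0$ be thin of color $a$ and row $0$ thin of color $b$. We show by induction on $i<K/2$ that the sites $(\pm i,\pm i)$ are vacant, that rows $\pm i$ have color $b$ where $|x_1|>i$, and that columns $\pm i$ have color $a$ where $|x_2|>i$. By the statement for $i-1$, the four sites touch both colors, so they are vacant. They exhaust the vacancies of these four lines, and the colors are inherited from the preceding lines. For odd $K$ we obtain a saltire. For even $K$, row $K/2$ could be vacant only at $(K/2,K/2)$. It would be a second thin row, which is impossible.

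Suppose $a,b\in Q$ with $a<b$. A thin row of color $b$ and a thin column of color $a$ cross at a vacancy $p=(0,0)$. A thin row of color $a$ and a thin column of color $b$ cross at a vacancy $q=(x,y)$, with $0<x,y<K$. As a thin line has at most one vacancy, these four lines are unique and $Q=\{a,b\}$. They cut the torus into four rectangles. In each, no path of particles joins the two sides of color $a$ to the two sides of color $b$. By planar duality, each rectangle contains a path of vacancies from $p$ to $q$ through its interior, with horizontal, vertical or diagonal steps.

Since $|\sigma|\le2K-1$, the four paths have at most $2K+1$ steps in total. On the other hand they need at least
\[
\sum_{x'\in\{x,K-x\}}\ \sum_{y'\in\{y,K-y\}}\max\{x',y'\}=2K+|x-y|+|x+y-K|
\]
steps. Hence $x,y\in\{\lfloor K/2\rfloor,\lceil K/2\rceil\}$. For odd $K$ all four paths are shortest paths, and they contain every vacancy. So they are arms as above. For even $K$ there is one vacancy to spare. Either the vacancies include all four diagonals, or one path has exactly one horizontal and one vertical step, not consecutive, and there is no further vacancy. In every case each particle is joined to one of the four lines by a straight segment of particles, so the colors are as claimed.
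\end{proof}

We also need the moves out of an inner state. A vacancy that is not an endpoint of a kink has two neighbors of each color, so it cannot be filled after one removal. An endpoint of a kink has two neighbors of one color and one of the other. Removing the latter and filling the endpoint exchanges the kink with the adjacent diagonal step. No particle is isolated, so a removed particle can only be replaced by one of the same color.

Thus the only moves through level $2K$ change $s$ or $t$ by one. Each such edge of a chart corresponds to its own configuration of level $2K$, which has exactly two lower neighbors. The exceptions occur for even $K$, at the edges that end on the diagonal $s=t$. There the move leads into the well, and two edges of the chart share a configuration with three lower neighbors. We call these edges \emph{exceptional}.

\begin{prop}[Lower bound at the bottleneck]\label{prop:lower0}
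Every potential $u$ satisfies $\cD_0(u)\ge(1-o(1))(M-1)\cR_0$.
\end{prop}

\begin{proof}
Put $D=\lambda^{2K}\cD_0(u)$. For a side state $\zeta$ with $Q(\zeta)=\{m\}$, write $\chi(\zeta)=\chi_m$. We first prove that
\begin{equation}\label{eq:sides}
\sum_{\text{charts}}\ \sum_{\text{side states }\zeta}\big(u(\zeta)-\chi(\zeta)\big)^2\le CD .
\end{equation}
By symmetry it suffices to treat $\zeta=\zeta(0,t)$. Index the rows by $y-K\le i\le y$, and let $h_i$ and $h_i'-K$ be the positions of the right and the left vacancy in row $i$. Then $\zeta=\Psi_{a,b}(h,h')$ and $w_y=0$. As $i$ moves away from $0$, the function $h$ is nondecreasing and $h'$ is nonincreasing. Therefore
\[
\bh^z=\big(h+\one_{[-z_1,z_2]},\ h'-\one_{[-z_3,z_4]}\big),\qquad z\in\{0,\dots,n-1\}^4,
\]
is a copy of a four-dimensional box in $\Omega$. One corner is $O(1)$ moves from $(h,h')$. The opposite corner is $O(1)$ moves from $(h+1,h'-1)$, reached by extending the two intervals further. Since $w_y\le0$ throughout, all these moves are mapped to levels at most $2K$.

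The effective resistance between opposite corners of the box is bounded. Indeed, join both corners by nearly straight paths to a uniform point of the box. The resulting unit flow is $O(r^{-3})$ at distance $r$ from the nearer corner, and so has bounded energy.

Each edge of $\cX$ arises from only $O(1)$ choices of the chart, of $t$, and of a move above. To see this, note that the vacancies stay within bounded Hausdorff distance of the two diagonals through $p$. This fixes $p$, and hence the chart, up to $O(1)$ choices. The interfaces can then be read off in all but $O(1)$ rows. They fail to follow the diagonals at only $O(1)$ places, and these fix $t$ and $z$ up to $O(1)$ choices.

From $(h+1,h'-1)$, repeatedly lower a maximal coordinate of the second interface. After $O(K^2)$ moves the image is $\bs^{(a)}$. Row $y$ now has no vacancy, so these moves are mapped to levels below $2K$. There are $O(K^3)$ side states. By Cauchy--Schwarz, the left side of~\eqref{eq:sides} is therefore at most
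\[
C\sum_{|e|\le2K}(\nabla_eu)^2+CK^7\sum_{|e|<2K}(\nabla_eu)^2\le C(1+K^7/\lambda)D .
\]
This proves~\eqref{eq:sides}.

Next take a chart with $1\in\{a,b\}$ and one of its corners $(0,0)$, $(n,n)$. There are $N_0=8(M-1)K^2$ such choices. To each unit face of $[0,n]^2$ assign the logarithm of the distance from its center to the corner, truncated to $[\log10,\log(n/2)]$. On each edge not contained in the boundary, let $J$ be the difference of the values on its left and right. Then $J$ is a flow of strength $\log(n/20)$ between the two sides that meet at the corner, and $\chi$ differs by one between these sides. At distance $r$ from the corner $J=O(1/r)$, and $\sum J^2=\frac\pi2\log n+O(1)$. The flows at the two corners have disjoint supports.

Pair $J$ with the gradient of $u\circ\zeta$, sum by parts, and add over the $N_0$ choices. A nonexceptional edge of a chart consists of two edges of $\cX$ in series, so the squared increments of $u\circ\zeta$ over all these edges add up to at most $2D$. Over the exceptional edges they add up to at most $CD$. For each corner, the sum of $J^2$ over the exceptional edges and the edges that end on a side is $O(1)$. Cauchy--Schwarz and~\eqref{eq:sides} give
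\[
N_0\log(n/20)\le\Big(N_0\big(\tfrac\pi2\log n+C\big)\cdot2D\Big)^{1/2}+C(N_0D)^{1/2}.
\]
Hence $D\ge(1-o(1))\,N_0\log n/\pi$, as claimed.
\end{proof}

Call a configuration of level below $kK$ \emph{plain} if $|Q|=1$ and it is not in a well. For $s+t\le n$ let $U(s,t)=\frac2\pi\arg(s+\mathrm it)$, and extend $U$ by $U(s,t)=U(n-t,n-s)$. Then $U=1$ on the sides with $Q=\{a\}$, $U=0$ on the sides with $Q=\{b\}$, and $U=1/2$ on the diagonal. On the square torus, define
\[
u_0(\sigma)=\begin{cases}
\chi_a&\text{if $\sigma$ is plain with }Q(\sigma)=\{a\},\\
\chi_b+(\chi_a-\chi_b)U(s,t)&\text{if $\sigma$ is the inner state }\zeta(s,t),\\
(\chi_a+\chi_b)/2&\text{if $\sigma$ is in a well with colors }a,b,\\
0&\text{if $\sigma$ is a saltire}.
\end{cases}
\]
By Lemma~\ref{lem:class} this covers all levels below $2K$. At level $2K$, as before, take the average over the lower neighbors when there are any.

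\begin{prop}[Upper bound at the bottleneck]\label{prop:upper0}
We have $\cD_0(u_0)\le(1+o(1))(M-1)\cR_0$.
\end{prop}

\begin{proof}
Inner states, saltires and diamonds have no lower neighbor. Any other member of a well has only its diamond as a lower neighbor. So an edge of level below $2K$ lies in a well, or joins two plain configurations with the same $Q$. It contributes nothing.

Let $|\xi|=2K$. Suppose all lower neighbors of $\xi$ are plain. If two of them had different $Q$, their common lower neighbor from Lemma~\ref{lem:low}(ii) would be a diamond by Lemma~\ref{lem:class}, a contradiction. So the edges below $\xi$ contribute nothing.

Suppose some lower neighbor of $\xi$ is an inner state. Then $\xi$ contributes only if it corresponds to an edge of one of the $4(M-1)K^2$ charts with $1\in\{a,b\}$. In units of $\lambda^{-2K}$, a nonexceptional edge contributes $\frac12(\nabla U)^2$, and $\sum(\nabla U)^2=\frac4\pi\log n+O(1)$ in each chart. The exceptional edges contribute $O(\sum_r r^{-2})=O(1)$ per chart. The total is $\frac8\pi(M-1)K^2\log n+O(K^2)$.

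In the remaining case $\xi$ is a saltire minus one particle or a diamond minus two. In a saltire all but four vacancies have two neighbors of each color, so only $O(1)$ removals create a second lower neighbor. For a diamond, a lower neighbor outside the well can arise in two ways. Both removed particles may be adjacent to the same vacancy, which is then filled; this gives an inner state unless the vacancy is within distance two of $p$ or $q$. Or a removed site may have no occupied neighbor left and be refilled with another color; it is then adjacent to $p$ or $q$. So only $O(K^2)$ further configurations $\xi$ contribute, each by $O(1)$.
\end{proof}

\section{Proofs for the motion of interfaces}\label{sec6}

We now treat both boundary conditions together. We first compute the conductance of a single interface. We then prove a lower bound for $\cD_1$ and construct a potential that attains both lower bounds.

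Call an interface modulo translations its \emph{shape}, and let $n_K$ be the number of shapes. Then $n_K=3^{K-1}$ for $k=1$. For $k=2$ the local limit theorem gives $n_K\sim3^K\sqrt{3/(4\pi K)}$. Among the functions $F$ on $\cH$ with $F(0)=0$ and $F(h+1)=F(h)+1$, take the one that minimizes $\sum_e(\nabla_eF)^2$, summed over the edges of $\cH$ modulo translations. Let $D_K$ be the minimum. The minimizer $F$ is harmonic on $\cH$.

\begin{lem}[Mobility of an interface]\label{lem:mob}
The function $F$ is nondecreasing. In particular $\min h\le F(h)\le\max h$ and $|\nabla_eF|\le1$. For both values of $k$,
\[
KD_K/n_K\to\mob\in[2/5,4/9].
\]
\end{lem}

\begin{proof}
Let each coordinate attempt each of the moves $\pm1$ at rate one. If two copies $h(t)$ and $h'(t)$ use the same attempts, the order $h\le h'$ is preserved. Write $KF(h)=\sum_ih_i+\phi(h)$, where $\phi$ depends only on the shape. The shapes form a finite irreducible chain, so $\E\phi(h'(t))-\E\phi(h(t))\to0$. Since $F$ is harmonic,
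\[
K\big(F(h')-F(h)\big)=\lim_{t\to\infty}\E\sum_i\big(h'_i(t)-h_i(t)\big)\ge0 .
\]

Identify a shape with its increments $\eta_i=h_{i+1}-h_i$, and let $\bE_K$ be the uniform average over shapes. It converges locally to $\bE$; for $k=2$ this is again the local limit theorem. Let $R_i$ be the event that $h_i$ can be raised, and put $\omega_i=\one_{R_i}+\nabla_i\phi$. Then
\[
\mob_K:=KD_K/n_K=\frac1K\sum_i\bE_K\,\omega_i^2,
\]
and $\phi$ minimizes this expression. Testing with the sum of the translates of a local function gives $\limsup\mob_K\le\mob$. The choice $f=0$ in~\eqref{eq:mob} gives $\mob\le4/9$.

Let $j_i$ equal $1$ if $(\eta_{i-1},\eta_i)$ is $(-1,0)$ or $(0,1)$, equal $2$ if it is $(-1,1)$ or $(0,0)$, and equal $0$ otherwise. Checking the nine pairs shows that
\begin{equation}\label{eq:j}
\bE[j_i\nabla_if]=\bE[(\eta_{i-1}-\eta_i)f],
\end{equation}
and likewise for $\bE_K$. The sum over $i$ telescopes, so $j_0$ is orthogonal to $\sum_x\nabla_0\theta_xf$ for every local $f$. As $\bE j_0=2/3$ and $\bE j_0^2=10/9$, Cauchy--Schwarz gives $\mob\ge2/5$. For $k=1$ put $j_1=\one_{R_1}$ and $j_K=\one_{R_K}$ at the free ends; then~\eqref{eq:j} holds there with $\eta_0=\eta_K=0$. For both values of $k$ we get $\sum_i\bE_K[j_i\nabla_i\phi]=0$, and so
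\begin{equation}\label{eq:flux}
\frac1K\sum_i\bE_K[j_i\omega_i]\to\frac23 .
\end{equation}

For the lower bound we use Varadhan's decomposition for the generalized exclusion process \cite[Appendix~3, Theorem~4.14]{KL}; see also~\cite{BaS}. Let $\omega\in L^2(\bE)$ vanish outside $R_0$. Give the move $\eta\to\eta^i$ the weight $\theta_i\omega(\eta)$, and its reverse the opposite weight. Call $\omega$ \emph{closed} if every finite closed sequence of moves almost surely has total weight zero. The theorem states that a closed $\omega$ is the $L^2$ limit of $\alpha\one_{R_0}+\sum_x\nabla_0\theta_xf_l$ for some constant $\alpha$ and local functions $f_l$.

Pass to a subsequence along which $\mob_K$ tends to its lower limit $\mob_*$, and along which $K^{-1}\sum_i\bE_K[\omega_i\,\theta_i\psi]$ converges for every local $\psi$. (For $k=1$, sum over the translates that fit.) By Cauchy--Schwarz the limit equals $\bE[\omega\psi]$ for some $\omega$ that vanishes outside $R_0$ and has $\bE\omega^2\le\mob_*$. A closed sequence of moves in a fixed window restores the heights, so the weights $\omega_i=K\nabla_iF$ add up to zero along it. Multiply this identity by a local function and average over translations. Since the moves preserve the uniform measure, the identity passes to the limit, and $\omega$ is closed. By~\eqref{eq:flux}, $\bE[j_0\omega]=2/3$, which forces $\alpha=1$. Hence $\mob\le\bE\omega^2\le\mob_*$.
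\end{proof}

Define a harmonic function on $\Omega$ by $W=F(h)$ for $k=1$ and $W=F(h')-F(h)$ for $k=2$. Translating the last interface by one increases $W$ and all widths by one. Let $I$ be the sum of $(\nabla_eW)^2$ over the edges of $\Omega$ modulo this translation. Then $I=D_K$ for $k=1$ and $I=2Ln_KD_K$ for $k=2$. The number of families that involve color $1$ is $N_1=2\nu(M-1)/k$. By Lemma~\ref{lem:mob},
\begin{equation}\label{eq:R1}
\frac{N_1I}{2L}\,\lambda^{-kK-1}\sim(M-1)\cR_1,\qquad\cR_1\ge3^{kK}L^{-3}\lambda^{-kK-1}.
\end{equation}

\begin{prop}[Lower bound from moving interfaces]\label{prop:lower1}
Uniformly over potentials $u$,
\[
\cD_1(u)\ge(1-o(1))(M-1)\cR_1-o(1)\,\cD(u).
\]
\end{prop}

\begin{proof}
Let $f:\Omega\to\mathbb R$ equal $0$ where $W$ is sufficiently negative and $1$ where $W$ is sufficiently large. Since $W$ is harmonic, $\sum_e\nabla_eW\,\nabla_ef$ does not depend on $f$. Taking $f=\min\{1,[W/r]^+\}$ and letting $r\to\infty$ shows that it equals $I$. Summing over the $N_1$ families that involve color $1$,
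\begin{equation}\label{eq:pair}
N_1I\le\sum_\Psi\ \sum_{e\text{ active}}|\nabla_eW|\,|\nabla_e(u\circ\Psi)| .
\end{equation}
Each edge of $\Omega$ has $L+2$ active translates, so $(\nabla_eW)^2$ sums to $(L+2)I$ over the active edges.

Call an active edge \emph{good} if its image has length two and its midpoint has parallel bridges of different colors, in the direction of the interfaces. If the interfaces of an edge oscillate by at most $L^{2/3}$, all but $O(L^{2/3})$ of its active translates are good. By Hoeffding's inequality, at most $3^{kK}e^{-cL^{1/3}}$ active edges have a larger oscillation. Since $|\nabla_eW|\le1$, the sum of $(\nabla_eW)^2$ over the active edges that are not good is $o(LI)$.

By Lemma~\ref{lem:band}(i) and (ii), distinct good edges, of the same or of different families, have distinct midpoints. So the squared increments of $u\circ\Psi$ over good edges add up to at most $2\lambda^{kK+1}\cD_1(u)$. By Lemma~\ref{lem:band}(iii) and $\lambda\ge9$, over all edges they add up to at most $C\lambda^{kK+1}\cD(u)$. Cauchy--Schwarz in~\eqref{eq:pair} gives
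\[
N_1I\le\big(2N_1(L+2)I\,\lambda^{kK+1}\cD_1(u)\big)^{1/2}+\big(o(LI)\,\lambda^{kK+1}\cD(u)\big)^{1/2}.
\]
Square this, and use $\cD_1\le\cD$ and~\eqref{eq:R1}.
\end{proof}

\begin{prop}[A potential of nearly minimal energy]\label{prop:upper1}
There is a potential $u$ with $\cD(u)\le(1+o(1))(M-1)\cR$.
\end{prop}

\begin{proof}
Put $\Theta=2L^{2/3}$. Let $g$ equal $0$ on $(-\infty,\Theta]$, equal $1$ on $[L-\Theta,\infty)$, and be linear in between. Define $u$ by four rules.
\begin{enumerate}
\item On the endpoints of edges of level at most $kK$, let $u=u_0$.
\item On a band $\Psi(\bh)$, where $\Psi$ is $\Psi_{a,b}$ or its transpose, let $u=\chi_a+(\chi_b-\chi_a)\,g(W(\bh))$.
\item On an upper neighbor of a band, let $u$ be its average over all lower neighbors.
\item Elsewhere let $u=\chi_m$, where $m$ is the first color that minimizes the larger of the number of rows and the number of columns from which it is missing.
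\end{enumerate}
By~\eqref{eq:zero} and Proposition~\ref{prop:upper0}, $\cD_0(u)\le(1+o(1))(M-1)\cR_0$. For the other levels we use two observations.

\smallskip
(A) \emph{If all configurations within distance two of $\sigma$ are regular, of type $m$, then $u(\sigma)=\chi_m$.} Diamonds, saltires, inner states and bands are irregular, since they have two tall or two wide colors. So $u(\sigma)$ is given by rule~4, or by rule~1 using only plain configurations. In the first case the minimizing color is $m$. In the second, note that a color in $Q$ is wide and tall.

\smallskip
(B) \emph{If all but at most $\Theta$ columns of $\sigma$ are bridges of color $m$, then $u(\sigma)=\chi_m$. The same holds for rows if $L\le K+8$.} This is clear under rule~4. Lower neighbors inherit the hypothesis, so it remains to treat bands and levels below $kK$. Wells, saltires and inner states contain no bridge, and a plain configuration with a bridge of color $m$ has $Q=\{m\}$. For a band, the bounds $\min h\le F(h)\le\max h$ give $W\le\Theta$ if $m=a$, and $W\ge L-\Theta$ if $m=b$.

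\smallskip
By (A), if $\nabla_eu\ne0$, then the upper endpoint of $e$ is within distance three of an irregular configuration. Each configuration has at most $MN$ neighbors. By Lemma~\ref{lem:count}, there are thus at most $3^{kK}L^{Cj}$ such edges of level $kK+j$, for $j\ge1$. The edges of level at least $kK+2$ contribute at most
\[
3^{kK}\lambda^{-kK}\sum_{j\ge2}(L^C/\lambda)^j .
\]
By~\eqref{eq:R1} this is $o(\cR_1)$ if $A$ is large enough.

Now let $e$ have level $kK+1$, upper endpoint $\xi$, and $\nabla_eu\ne0$. By Lemma~\ref{lem:count}, the edges for which the nearby irregular configuration is not narrow contribute $o(\cR_1)$. For the other edges, all but at most $\Theta$ columns of $\xi$ are bridges, or $L\le K+8$ and the same holds for rows. By (B), these bridges do not all have the same color. By Lemma~\ref{lem:band}(ii) and rule~3, $\xi$ is then the midpoint of the image of an edge $e'$ of $\Omega$, in a family that involves color $1$. The two edges below $\xi$ contribute $\frac12(\nabla_{e'}g(W))^2\lambda^{-kK-1}$ together.

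Since $|\nabla W|\le1$, the increment of $g(W)$ is nonzero on at most $L$ translates of any edge of $\Omega$. These contributions therefore add up to at most
\[
\frac{N_1}2\,\frac{LI}{(L-2\Theta)^2}\,\lambda^{-kK-1}\sim(M-1)\cR_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Proposition~\ref{prop:upper1} gives $\cC_\beta\le(1+o(1))\cR$. For the minimizing potential $u$, Propositions~\ref{prop:lower0} and~\ref{prop:lower1} give
\[
\cD(u)\ge\cD_0(u)+\cD_1(u)\ge(1-o(1))(M-1)(\cR_0+\cR_1)-o(1)\,\cD(u).
\]
Hence $\cC_\beta\ge(1-o(1))\cR$.
\end{proof}

\end{document}
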